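\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{lemma}[equation]{Lemma}
  \newtheorem{proposition}[equation]{Proposition}
  \newtheorem{theorem}[equation]{Theorem}
  \newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
  \newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
  \newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\QQbar}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathbb R}
\renewcommand{\O}{\mathcal O}
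\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\title[Rational self-maps of hyper-K\"ahler varieties]{Rational self-maps of hyper-K\"ahler varieties and the Kawaguchi--Silverman conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a dominant rational self-map of a hyper-K\"ahler variety over the function field of a complex curve. If $\deg f>1$ and the variety is of known deformation type, we show that every Zariski dense orbit has arithmetic degree $\lambda_1(f)$, apart from unavoidable exceptions coming from points of bounded height. If $f$ is birational, we prove the same for generic orbits, for any deformation type. The main step shows that self-maps of irreducible symplectic and Calabi--Yau varieties without periodic pseudo-effective classes preserve no algebraic differential equation, other than the one satisfied by constants. Over $\QQbar$, we deduce the corresponding statements from Vojta's conjecture.
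\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\KK$ for an algebraic closure of $\CC(t)$, and let $\kk$ be either $\QQbar$ or $\KK$. Suppose that $f:X\rat X$ is a dominant rational self-map of a smooth projective variety of dimension $d$ over $\kk$. Choose an ample divisor $H$ and a Weil height $h\geq1$ for it. The \emph{dynamical degrees} of $f$, and the \emph{arithmetic degree} of a point $P\in X(\kk)$ whose forward orbit is well defined, are
\[
\lambda_i(f)=\lim_{n\to\infty}\bigl((f^n)^*H^i\cdot H^{d-i}\bigr)^{1/n},\qquad
\alpha_f(P)=\lim_{n\to\infty}h(f^n(P))^{1/n}.
\]
The second limit is not known to exist in general. We write $\underline\alpha_f(P)$ and $\overline\alpha_f(P)$ for the lower and upper limits.

\begin{conjecture}[Kawaguchi--Silverman \cite{ks}]\label{conj}
If $\kk=\QQbar$ and the orbit of $P$ is Zariski dense, then $\alpha_f(P)=\lambda_1(f)$.
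\end{conjecture}

Over $\KK$ one asks for the same equality, making allowance for infinite orbits of bounded height, such as those of constant points; see \cite{mssff}.

Lesieutre and Satriano \cite{ls} proved Conjecture~\ref{conj} for surjective endomorphisms of hyper-K\"ahler varieties, all of which are automorphisms. They find eigendivisors $D_+$ and $D_-$ for $f$ and $f^{-1}$ whose sum is big, and attach canonical heights to them. Hyper-K\"ahler varieties also carry many self-maps which are not morphisms, and for these the construction breaks down. The heights $h_D(f(P))$ and $h_{f^*D}(P)$ now differ by the height of $P$ relative to the indeterminacy locus, a generalized greatest common divisor which could be as large as $h(P)$.

The strongest general result for rational maps concerns \emph{generic} orbits, those which meet every proper closed subset only finitely often. Following Matsuzawa--Wang \cite{mw} and Xie \cite{xierec}, Matsuzawa \cite{matgeneric} showed that for such an orbit over $\QQbar$, the number $\alpha_f(P)$ exists and is one of the ratios $\lambda_i(f)/\lambda_{i-1}(f)$. Consider for instance Voisin's self-map \cite{voisin} of the variety of lines on a general cubic fourfold. Its dynamical degrees are $7,31,28,16$ \cite{amerik}, so the problem of excluding the value $31/7$ remains. We refer to \cite{survey} for the other known cases.

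In this paper we control the contribution of the indeterminacy locus over function fields. By a \emph{hyper-K\"ahler variety} we mean a simply connected smooth projective variety whose regular $2$-forms are the multiples of a symplectic form. We say that it \emph{satisfies SYZ} if every nonzero integral movable class which is isotropic for the Beauville--Bogomolov form defines a Lagrangian fibration on some birational hyper-K\"ahler model. This is vacuous in Picard number one, and it holds for all known deformation types \cite{matsushita,mr,mo}.

\begin{theorem}\label{thm:noninv}
Let $X$ be a hyper-K\"ahler variety over $\KK$ satisfying SYZ, and let $f:X\rat X$ be dominant with $\deg f>1$. If $P\in X(\KK)$ has Zariski dense orbit, then one of the following holds:
\begin{enumerate}
\item $\alpha_f(P)$ exists and equals $\lambda_1(f)$;
\item the orbit of $P$ has bounded height;
\item $f$ permutes the fibers of a rational Lagrangian fibration $\varphi:X\rat Y$, and the image of the orbit under $\varphi$ has bounded height.
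\end{enumerate}
\end{theorem}

Both exceptions occur. Take the map induced by $(x,y)\mapsto(3x,2y)$ on the Kummer surface of a product of constant elliptic curves, and a point with $x$ constant.

\begin{theorem}\label{thm:bir}
Let $f$ be a birational self-map of any hyper-K\"ahler variety $X$ over $\KK$. If $P\in X(\KK)$ has a generic orbit of unbounded height, then $\alpha_f(P)=\lambda_1(f)$.
\end{theorem}

The method also applies to \emph{Calabi--Yau varieties}, by which we mean simply connected smooth projective varieties with $K_X\sim0$ and no regular $p$-forms for $0<p<\dim X$.

\begin{theorem}\label{thm:cy}
Let $f$ be a dominant rational self-map of a Calabi--Yau variety $X$ over $\KK$, and let $P$ have a Zariski dense orbit of unbounded height. Then $\alpha_f(P)=\lambda_1(f)$ provided that either
\begin{enumerate}
\item $\rho(X)=1$, or
\item $\rho(X)=2$, the map $f$ is birational, and the orbit of $P$ is generic.
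\end{enumerate}
\end{theorem}

These results rest on a statement about differential equations. A point $x\in Z(\KK)$ can be differentiated with respect to $t$, and its derivatives up to order $k$ give a point $\nabla_kx$ of a jet space $J^kZ$ on which $f$ acts. The terms used below are defined in Sections~\ref{sec:prelim} and~\ref{sec:jets}. Hyper-K\"ahler and Calabi--Yau varieties are the smooth examples of Beauville--Bogomolov factors.

\begin{theorem}\label{thm:jets}
Let $Z$ be a Beauville--Bogomolov factor over $\KK$. Let $g:Z\rat Z$ be dominant and \'etale in codimension one, with no nonzero periodic pseudo-effective class. Suppose that $k\geq2$ and that $\Omega\subseteq J^kZ_\reg$ is an irreducible closed subvariety which dominates $Z$ and is mapped dominantly to itself by $g$. Then either $\Omega=J^kZ_\reg$, or $Z$ is defined over $\CC$ and $\Omega$ lies over the constant section of $J^1Z_\reg$.
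\end{theorem}

Thus a dense orbit of nonconstant points satisfies no algebraic differential equation. Demailly's existence theorem for jet differentials then forces Vojta's inequality along almost all of the orbit. On a blow-up of a variety with trivial canonical class, that inequality says that the greatest common divisors above are negligible; this use of Vojta's inequality goes back to Silverman \cite{silgcd}. The eigendivisors of \cite{ls} then provide approximate canonical heights. Over number fields, where there is no derivative, we obtain a conditional result.

\begin{theorem}\label{thm:vojta}
Assume Vojta's conjecture \cite{vojta} in the following form: if $Y$ is smooth and projective over a number field $K$ and $\epsilon>0$, then $h_{K_Y}\leq\epsilon h+O(1)$ on the points of $Y(K)$ outside a proper closed subset. Then Theorems~\ref{thm:noninv}, \ref{thm:bir} and~\ref{thm:cy} hold over $\QQbar$, without the exceptions of bounded height.
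\end{theorem}

\begin{remark}[What is not proved]
We obtain no unconditional case of Conjecture~\ref{conj} over $\QQbar$. For birational maps we need the orbit to be generic rather than dense. The dynamical Mordell--Lang conjecture predicts that the two conditions agree, but it is open in this setting.
\end{remark}

\section{Pullbacks, heights, and sets of density zero}\label{sec:prelim}

In order to use topology and Hodge theory we fix an embedding $\kk\hookrightarrow\CC$, taken to be an isomorphism when $\kk=\KK$. A class in $N^1(Y)_\RR$ is \emph{movable} if it lies in the closed cone spanned by linear systems without fixed components. A class or divisor is \emph{periodic} if it is fixed by the pullback under some iterate. On any projective variety, $h\geq1$ denotes an ample height. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

A dominant rational map of normal projective varieties is \emph{\'etale in codimension one} if it is defined and \'etale outside a closed subset of codimension at least $2$. Such maps are closed under composition and pull back Weil divisors functorially. Between $\QQ$-factorial varieties, their pullbacks preserve pseudo-effective, big, and movable classes. For a self-map of this kind, $\lambda_1$ is the spectral radius of the pullback on $N^1$. By the Perron--Frobenius theorem for cones, there is a nonzero movable eigenclass with eigenvalue $\lambda_1$.

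\begin{lemma}\label{l:etale}
Let $\varphi:Y\rat Y'$ be a dominant map of projective varieties of the same dimension with $K_Y\sim0$ and $K_{Y'}\sim0$. If $Y$ is canonical and $Y'$ is terminal, then $\varphi$ is \'etale in codimension one. If both are smooth, then $\varphi$ is \'etale wherever it is defined.
\end{lemma}

\begin{proof}
A volume form on $Y'$ pulls back to a nonzero regular form on a resolution of $Y$, and hence to a volume form on $Y$. This gives the second claim. Suppose that a prime divisor of $Y$ lies, with ramification index $e$, over a divisorial valuation of $Y'$ of discrepancy $a\geq0$. Then $1=e(1+a)$. So $e=1$ and $a=0$, and the valuation is a divisor on the terminal variety $Y'$.
\end{proof}

\begin{lemma}\label{l:compare}
Let $\varphi:Y\rat Y'$ be a rational map of projective varieties, defined on an open set $U$. Then $h\circ\varphi\leq Ch$ on $U(\kk)$ for some $C$. If $\varphi$ is quasi-finite on $U$, then $h\circ\varphi\asymp h$ on $U(\kk)$.
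\end{lemma}

\begin{proof}
On a resolution of $\varphi$, an ample divisor from $Y$ pulls back to a big divisor. So does one from $Y'$ if $\varphi$ is generically finite. This gives the inequalities on a dense open set, and we finish by Noetherian induction.
\end{proof}

We say that a property holds for \emph{almost all} $n$ if it fails only on a set of upper Banach density zero. Such sets are stable under translation and finite unions, and they do not contain arbitrarily long intervals. We will use the weak dynamical Mordell--Lang theorem.

\begin{theorem}[\cite{bhs,xiepos}]\label{thm:wdml}
Suppose that $y$ has a well-defined, Zariski dense orbit under a rational self-map $g$ of an irreducible variety, and that $V$ is a proper closed subset. Then $g^n(y)\notin V$ for almost all $n$.
\end{theorem}

Recall also that, after discarding finitely many terms, any well-defined orbit splits into finitely many orbits of an iterate, whose closures are irreducible and are permuted cyclically. In particular a dense orbit remains dense for every iterate.

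\begin{remark}\label{r:reduce}
Suppose that $X$ is smooth with $K_X\sim0$, and put $h_n=h(f^n(P))$. Lemmas~\ref{l:etale} and~\ref{l:compare} give
\begin{equation}\label{eq:lip}
h_{n+1}\asymp h_n\quad\text{for all }n.
\end{equation}
So we may replace $f$ by an iterate, and if $h_n$ is bounded for almost all $n$ then it is bounded. One always has $\overline\alpha_f(P)\leq\lambda_1(f)$ \cite{matupper,mssff}. It is therefore enough to prove $\underline\alpha_f(P)\geq\lambda_1(f)$, and we may assume $\lambda_1(f)>1$.
\end{remark}

The next lemma is a form of Xie's recursive inequality \cite{xierec}. It is used only for birational maps.

\begin{lemma}\label{l:xie}
Let $\tau>0$ be different from all the ratios $\lambda_i(f)/\lambda_{i-1}(f)$. There are $k\geq1$ and $C'>0$ such that, for $x$ outside a proper closed subset of $X$,
\[
h(f^{2k}(x))+\tau^{2k}h(x)\geq3\tau^kh(f^k(x))-C'.
\]
\end{lemma}

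\begin{proof}
Let $H_j$ be the pullback of $H$ by $f^j$ to a model resolving $f^k$ and $f^{2k}$. Put $d_i(j)=H_j^i\cdot H_0^{d-i}$ and $L=\tau^{-2k}H_{2k}+H_0$. By log-concavity, the numbers $e_i=\lambda_i(f)/\tau^i$ have a strict maximum, say at $i=p$. We have $L^d\geq\tau^{-2kp}d_p(2k)$. Siu's inequality in codimension $i$ \cite{dang} bounds $H_{2k}^i$ by a constant times $d_i(k)H_k^i$, so that
\[
H_{2k}^i\cdot H_k\cdot H_0^{d-1-i}\leq C\,d_i(k)\,d_{i+1}(k)
\]
with $C$ independent of $k$. Hence
\[
\liminf_{k\to\infty}\left(\frac{L^d}{\tau^{-k}H_k\cdot L^{d-1}}\right)^{1/k}\geq\frac{e_p^2}{\max_ie_ie_{i+1}}>1.
\]
By Siu's bigness criterion, $L-3\tau^{-k}H_k$ is big for large $k$. Its height is then bounded below outside a proper closed subset.
\end{proof}

\section{Invariant differential equations: Theorem \ref{thm:jets}}\label{sec:jets}

\begin{definition}
A \emph{Beauville--Bogomolov factor} is a $\QQ$-factorial projective variety $Z$ of dimension $d\geq2$ with canonical singularities, which is irreducible symplectic or Calabi--Yau in the sense of \cite{ggk}, and such that $Z_\reg$ has no nontrivial connected finite \'etale cover.
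\end{definition}

Write $\sigma$ for the symplectic form in the first case and for the volume form in the second. Put $V=\KK^d$, and let $G$ be $\Sp(V)$ or $\SL(V)$ accordingly. We need three facts.
\begin{enumerate}
\item[(F1)] Evaluation at a point identifies the regular tensor fields on $Z_\reg$ with the $G$-invariant tensors. This is the Bochner principle of \cite{ggk}.
\item[(F2)] A numerically trivial Weil divisor on $Z$ is principal. Indeed it is torsion because $H^1(Z,\O_Z)=0$, and so it defines an \'etale cover of $Z_\reg$.
\item[(F3)] If a reflexive sheaf $\O_Z(D)$ embeds in a direct sum of reflexive tensor sheaves of $Z$, then $-D$ is pseudo-effective.
\end{enumerate}
To see (F3), note that $K_Z\sim0$, so $\O_Z(D)$ embeds in a reflexive tensor power of $\Omega^1_Z$. On a resolution, every torsion-free quotient of a tensor power of $\Omega^1$ has pseudo-effective determinant \cite{cp}. Pushing forward to $Z$ gives the claim.

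We next recall jet spaces; see \cite{buium} for the point of view. Let $\delta=d/dt$ and $R_k=\KK[s]/(s^{k+1})$. The Taylor expansion $a\mapsto\sum\delta^i(a)s^i/i!$ is a ring homomorphism $e:\KK\to R_k$. For a smooth variety $Y$ over $\KK$, let $Y^e$ be its base change along $e$. The $R_k$-points of $Y^e$ are the $\KK$-points of an irreducible variety $J^kY\to Y$ of dimension $(k+1)\dim Y$. Base change of points gives a map $\nabla_k:Y(\KK)\to J^kY(\KK)$. Both $J^k$ and $\nabla_k$ are functorial.

The space $J^1Y$ is a torsor under $T_Y$, and its sections are the extensions of $\delta$ to $\O_Y$. If $Y=Y_0\times_\CC\KK$, there is an evident \emph{constant section}, and $\nabla_1x$ lies on it exactly when $x\in Y_0(\CC)$.

\begin{lemma}\label{l:constant}
If $Z$ is a Beauville--Bogomolov factor, then $J^1Z_\reg\to Z_\reg$ has at most one regular section. If there is one, then $Z$ is defined over $\CC$ and it is the constant section. It is then preserved by every self-map which is \'etale in codimension one.
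\end{lemma}

\begin{proof}
Two sections differ by a vector field, which vanishes by (F1). This also proves the last assertion. By normality, a section extends $\delta$ to $\O_Z$. Spreading out, we obtain a projective family over a curve, together with a vector field lifting $d/dt$. Its local flow gives isomorphisms between nearby fibers which preserve the class of the polarization. The scheme of polarized isomorphisms from a fixed fiber therefore dominates the curve, and $Z\cong Z_0\times_\CC\KK$. By uniqueness, our section is the constant one.
\end{proof}

The group $H$ in the following proof is a version, with the parameter $t$ included, of the isotropy group of Malgrange's Galois groupoid \cite{malgrange,cr}. Step 4 is the familiar computation from Cartan's theory of transitive Lie algebras.

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
By Lemma~\ref{l:constant}, we may assume that $\Omega$ does not lie over a regular section of $J^1Z_\reg$, and we must show that $\Omega=J^kZ_\reg$.

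If a rational function, connection, or section of $J^1Z_\reg$ is invariant under an iterate of $g$, then its reduced polar divisor is periodic. By hypothesis this divisor is zero, so the object is regular on $Z_\reg$. In particular no iterate preserves a nonconstant function, and a very general point of $Z$ has dense orbit \cite{ac}.

Since $\KK$ is uncountable, we can choose $\omega\in\Omega$, lying over $z\in Z$, with the following properties. The orbit of $z$ is dense, it stays in the smooth locus, and $g$ is \'etale along it. Moreover, no point of the orbit of $\omega$ lies over a regular section of $J^1Z_\reg$.

\smallskip
\emph{Step 1: frames.} Let $\mathbb D=\Spec\KK[s,y_1,\dots,y_d]/(s,y)^{k+1}$ and $\Gamma=\Aut_{R_k}(\mathbb D)$. A \emph{frame} at a point of $Z_\reg$ is an $R_k$-isomorphism from $\mathbb D$ to the $k$th infinitesimal neighborhood of the point in $Z^e$. Frames form a principal $\Gamma$-bundle, on which $g$ acts commuting with $\Gamma$. Let
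\[
S=\{\gamma=\gamma_1s+\dots+\gamma_ks^k:\gamma_j\in V\}
\]
be the set of sections of $\mathbb D\to\Spec R_k$. A frame $u$ identifies $S$ with a fiber of $J^kZ_\reg$, and $g(u\cdot\gamma)=g(u)\cdot\gamma$.

Choose a frame $u$ at $z$ whose restriction to $s=0$ comes from formal coordinates in which $\sigma$ has constant coefficients. Write $\omega=u\cdot\gamma$. After replacing $g$ by an iterate and $u,\omega$ by forward images, the closure $\mathcal Q$ of the orbit $u_n=g^n(u)$ is irreducible. Since $u_n\cdot\gamma\in\Omega$ for all $n$, we have
\begin{equation}\label{eq:Qgamma}
\mathcal Q\cdot\gamma\subseteq\Omega.
\end{equation}

Let $H\subseteq\Gamma$ be the stabilizer of $\mathcal Q$. If $u_n\eta\in\mathcal Q$ with $\eta\in\Gamma$, then $u_{n'}\eta\in\mathcal Q$ for all $n'\geq n$, so $\eta\in H$. Thus the fibers of $\mathcal Q$ over the dense orbit of $z$ are single $H$-orbits, and $\mathcal Q$ is a principal $H$-bundle over a dense open set. Consequently an $H$-fixed point in any $\Gamma$-variety gives a $g$-invariant rational section of the associated bundle.

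For $j\geq2$, let $W_j\subset\Sym^jV^*\otimes V$ be the space of vector fields on $V$ which are homogeneous of degree $j$ and preserve $\sigma$. These are the Hamiltonian or the divergence-free fields, and $W_j$ is an irreducible $G$-module. Let $L$ and $H_0$ be the images of $H$ in $\GL(V)$ and in $\Aut(\KK[y]/(y)^3)$, obtained by setting $s=0$. By (F1), $g^*\sigma$ is a constant multiple of $\sigma$. Our choice of $u$ therefore gives
\[
L\subseteq\KK^*G,\qquad H_0\subseteq\KK^*G\ltimes W_2.
\]

\smallskip
\emph{Step 2: $L$ contains $G$.} By Chevalley's theorem, $L$ is the stabilizer in $\GL(V)$ of a line in a direct sum of tensor spaces. This line gives a $g$-invariant saturated subsheaf $\O_Z(D)$ of the corresponding sum of tensor sheaves. The class of $-D$ is fixed by $g^*$ and is pseudo-effective by (F3), so it is zero. By (F2), the subsheaf is generated by a regular tensor field. By (F1), the line is fixed by $G$.

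\smallskip
\emph{Step 3: $H_0$ contains $W_2$.} Otherwise $H_0\cap W_2=0$ by irreducibility. Then $H_0\cong L$ is reductive, and it fixes a point in the affine space of torsion-free connections at the origin. We obtain an invariant connection $\mathcal D$ on the tangent bundle, which is regular on $Z_\reg$.

The tensor $\mathcal D\sigma$ is $G$-invariant. It is a $3$-tensor in the symplectic case and amounts to a $1$-form in the other, so it vanishes. The curvature of $\mathcal D$ is then a $G$-equivariant map $\bigwedge^2V\to\operatorname{Lie}G$. It too vanishes, because the target is irreducible and of larger dimension than the source.

The monodromy group of $\mathcal D$ is finitely generated and linear, hence residually finite. It is trivial, since $Z_\reg$ has no finite \'etale covers. So $Z_\reg$ carries nonzero vector fields, contrary to (F1).

\smallskip
\emph{Step 4: higher order.} The kernel of $\Gamma\to\GL(V)$ is unipotent. By the existence and conjugacy of Levi subgroups, we may change $u$ by an element of this kernel so that $H$ contains $G$, acting linearly on the $y_i$. Step 3 is unaffected.

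The Lie algebra of $\Gamma$ consists of the fields $\sum a_i(s,y)\partial_{y_i}$ vanishing at the origin, and it is graded by the total degree of the $a_i$. Let $\mathfrak h_j$ be the space of degree $j$ parts of those elements of $\operatorname{Lie}H$ which have no terms of lower degree. It is a $G$-module, and $[\mathfrak h_i,\mathfrak h_j]\subseteq\mathfrak h_{i+j-1}$. The first two graded pieces of $\operatorname{Lie}\Gamma$ are
\[
\End V\oplus sV\qquad\text{and}\qquad(\Sym^2V^*\otimes V)\oplus s\End V\oplus s^2V.
\]
The module $W_2$ does not occur in the first and occurs once in the second. So Step 3 shows that $W_2\subseteq\mathfrak h_2$.

Now $[W_2,W_j]$ is a submodule of $W_{j+1}$. It is nonzero because $[y_2^2\partial_{y_1},y_1^j\partial_{y_2}]\neq0$, where in the symplectic case $y_1,y_2$ are conjugate coordinates. By induction, $W_j\subseteq\mathfrak h_j$ for $2\leq j\leq k$.

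\smallskip
\emph{Step 5: conclusion.} Suppose that $\xi\in\operatorname{Lie}H$ has leading term $\xi_j\in W_j$. Then $\exp\xi$ changes a section $\gamma'\in S$ by $\xi_j(\gamma'_1)s^j$ modulo $s^{j+1}$. If $\gamma'_1\neq0$, the vectors $\xi_j(\gamma'_1)$ fill out $V$. Since $G$ is transitive on $V\smallsetminus\{0\}$, the open set $\{\gamma'_1\neq0\}\subset S$ lies in a single $H$-orbit.

If $H\gamma$ missed this open set, then the $1$-jet of $\gamma$ would be fixed by $H$. This would give an invariant, hence regular, section of $J^1Z_\reg$ lying under some $g^n(\omega)$, which we have excluded. So $H\gamma$ is dense in $S$, and \eqref{eq:Qgamma} gives $\Omega=J^kZ_\reg$.
\end{proof}

\section{Vojta's inequality for points with general jets}

For a smooth complex variety $\mathcal Y$, let $E_{k,w}\mathcal Y$ be the Green--Griffiths bundle. Its sections are the polynomial functions of weighted degree $w$ on $k$-jets of parametrized curves. We use the following case of Demailly's theorem.

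\begin{theorem}[{\cite[\S2]{demailly}}]\label{thm:demailly}
Let $\mathcal Y$ be a complex projective manifold of dimension $r$, and let $F$ be a $\QQ$-divisor with $K_{\mathcal Y}+F$ ample. Put $c_k=\frac1{kr}(1+\frac12+\dots+\frac1k)$. For large $k$, and $w$ sufficiently large and divisible, the bundle $E_{k,w}\mathcal Y\otimes\O(wc_kF)$ has a nonzero section.
\end{theorem}

The passage from jet differentials to a height inequality is standard, but we include it.

\begin{proposition}\label{p:vojta}
Let $Y$ be a smooth projective variety of positive dimension over a finite extension $K$ of $\CC(t)$, and let $\epsilon>0$. For all large $k$ there is a proper closed subset $\Sigma\subset J^kY$ such that every $x\in Y(K)$ with $\nabla_kx\notin\Sigma$ satisfies
\begin{equation}\label{eq:vojta}
h_{K_Y}(x)\leq\epsilon h(x)\qquad\text{and}\qquad h(x)\geq1/\epsilon.
\end{equation}
\end{proposition}

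\begin{proof}
Write $K=\CC(B)$. Let $\mathcal Y\to B$ be a model of $Y$ with smooth projective total space, and let $\mathcal A$ be ample on $\mathcal Y$. A point $x$ gives a section $s_x$, and heights are degrees along $s_x$.

The sections of degree at most $R$ are parametrized by a scheme $M$ of finite type. Their $k$-jets lie in the image of a morphism $M_\KK\to J^kY$, which is not dominant for large $k$. So we may require $h(x)$ to exceed any given bound. It therefore suffices to prove the first inequality up to an additive constant, with $h(x)=\deg s_x^*\mathcal A$ and $\epsilon$ rational.

Apply Theorem~\ref{thm:demailly} to $F=\epsilon\mathcal A-K_{\mathcal Y}$, obtaining a section $\Phi$. Choose \'etale coordinates $(t,y)$ on an open subset of $\mathcal Y$. A $k$-jet of parametrized curve with $t'\neq0$ is determined by $t',\dots,t^{(k)}$ together with the $k$-jet of $y$ as a function of $t$. Thus $\Phi$ is a nonzero polynomial in $t',\dots,t^{(k)}$ whose coefficients are rational functions on $J^kY$. The pullback $s_x^*\Phi$ is found by evaluating these coefficients at $\nabla_kx$. It is therefore nonzero when $\nabla_kx$ avoids a proper closed subset.

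The bundle $E_{k,w}B$ has a filtration with graded pieces $\O(lK_B)$, where $0\leq l\leq w$. So $s_x^*\Phi\neq0$ implies that $l\deg K_B+wc_k\deg s_x^*F\geq0$ for some such $l$. Hence
\[
\deg s_x^*K_{\mathcal Y}\leq\epsilon\deg s_x^*\mathcal A+c_k^{-1}\max(\deg K_B,0).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:functorial}
Let $Y$ be a terminal, $\QQ$-factorial projective variety with $K_Y\sim0$. Let $g:Y\rat Y$ be dominant, and let $p:\widehat Y\to Y$ be a resolution on which $g\circ p$ is a morphism. For any $\RR$-divisor $D$ there is a $C$ such that, on a dense open set,
\[
\abs{h_D\circ g-h_{g^*D}}\leq C\,h_{K_{\widehat Y}}\circ p^{-1}+O(1).
\]
\end{lemma}

\begin{proof}
The divisor $(g\circ p)^*D-p^*g^*D$ is supported on the $p$-exceptional divisors $E_i$. We have $K_{\widehat Y}\sim\sum a_iE_i$ with every $a_i>0$, and each $h_{E_i}$ is bounded below away from $E_i$.
\end{proof}

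\section{Splitting a rational self-map of a hyper-K\"ahler variety}

A self-map of a hyper-K\"ahler variety may have periodic divisors, and the conclusion of Theorem~\ref{thm:jets} can then fail, as it does for some maps of Kummer surfaces. In this section we contract these divisors and split what remains into factors. For endomorphisms, such splittings go back to Nakayama and Zhang \cite{nz}.

Throughout, $X$ is hyper-K\"ahler of dimension $2m$ with symplectic form $\sigma$, and $f:X\rat X$ is dominant. The Beauville--Bogomolov form is, up to a positive factor,
\[
q(\alpha,\beta)=\int_X\alpha\,\beta\,(\sigma\bar\sigma)^{m-1}\qquad\text{for }\alpha,\beta\in N^1(X)_\RR.
\]
Suitably scaled, it is rational of signature $(1,\rho(X)-1)$. Movable classes lie in the closure of the positive cone, and classes in the positive cone are big; see \cite{boucksom}. We write $q(\alpha)=q(\alpha,\alpha)$. Let $f^*\sigma=a\sigma$ and $c=\abs a^2$, so that $\deg f=c^m$. Fix a resolution $p:\widehat X\to X$ for which $r=f\circ p$ is a morphism.

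\begin{lemma}\label{l:q}
There is a positive semidefinite form $Q$ on $N^1(X)_\RR$ with
\[
q(f^*\alpha,f^*\beta)=c\,q(\alpha,\beta)+Q(\alpha,\beta).
\]
Suppose that $f^*\theta=\lambda\theta$ with $\lambda>0$ and $q(\theta)=0$. If a prime divisor $E\subset\widehat X$ is mapped by $r$ onto a divisor $F$, then $q(\theta,F)=0$ if and only if $q(\theta,p_*E)=0$.
\end{lemma}

\begin{proof}
Define a form $b$ on $N^1(\widehat X)_\RR$ by the same integral as $q$, using $p^*\sigma$. Write $r^*\alpha=p^*f^*\alpha-E_\alpha$ with $E_\alpha$ exceptional for $p$. Exceptional divisors are $b$-orthogonal to pullbacks by $p$. Since $r^*\sigma=a\,p^*\sigma$, we have $b(r^*\alpha,r^*\beta)=c\,q(\alpha,\beta)$. So the formula holds with $Q(\alpha,\beta)=-b(E_\alpha,E_\beta)$.

For any exceptional $\RR$-divisor $E'$, the cycle $p_*(E'^2)$ is a combination of subvarieties of codimension $2$. Its coefficients are nonpositive, as one sees on a general surface section. The form $(\sigma\bar\sigma)^{m-1}$ has nonnegative integral on each such subvariety. Hence $b$ is negative semidefinite on exceptional divisors.

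For $\theta$ as in the statement, the formula gives $Q(\theta,\theta)=0$. So $b(E_\theta,\cdot)=0$ by the Cauchy--Schwarz inequality, and $b(r^*\theta,E)=\lambda\,q(\theta,p_*E)$. The left side is a positive multiple of $q(\theta,F)$.
\end{proof}

For birational maps, the action on the base of an invariant fibration was studied by Lo Bianco \cite{lobianco}. The next proof uses an invariant measure on the base in a similar spirit.

\begin{lemma}\label{l:nomovable}
Suppose that $f$ has a Zariski dense orbit and that $\lambda=\lambda_1(f)>1$. If $f$ is birational, or if $X$ satisfies SYZ, then $f$ has no nonzero periodic movable class. If $f$ is birational, there are classes $D_\pm$ with $f^*D_\pm=\lambda^{\pm1}D_\pm$ and $D_++D_-$ big.
\end{lemma}

\begin{proof}
If $f$ is birational, then $f^*$ is an isometry of $q$, and we argue as in \cite{ls}. Both $f^*$ and its inverse have spectral radius $\lambda$. Their movable eigenclasses $D_\pm$ are isotropic and not proportional, so $q(D_++D_-)>0$. A periodic class is orthogonal to $D_\pm$. Hence it is zero or has negative square, and in the latter case it is not movable.

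Now let $c>1$. After passing to an iterate, suppose that $f^*$ fixes a movable class $D\neq0$. On the fixed subspace of $f^*$ we have $q=-Q/(c-1)\leq0$. So $D$ spans the kernel of $q$ on this rational subspace, and we may take $D$ to be integral and isotropic.

After changing the birational model and scaling $D$, there is a Lagrangian fibration $\varphi:X\to Y$ with $D=\varphi^*\O_Y(1)$ and $\O_Y(1)$ very ample. The action of $f^*$ on $H^0(X,D)$ gives a linear automorphism $g$ of $Y$ with $\varphi\circ f=g\circ\varphi$, and $g$ has a dense orbit. The finite measure $\nu=\varphi_*\bigl((\sigma\bar\sigma)^m\bigr)$ on $Y(\CC)$ has full support and is $g$-invariant.

By Poincar\'e recurrence, the recurrent points of $g$ are dense in $Y$. A recurrent point of a linear map lies in a sum of eigenspaces whose eigenvalues have equal modulus. Since $Y$ is irreducible and linearly nondegenerate, $g$ generates a relatively compact group. After a further iteration, its closure is a compact torus $T$. The complexification of $T$ has an open orbit $O\cong(\CC^*)^m$ in $Y$.

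Over the locus in $O$ where $\varphi$ is smooth, write $\nu$ as $e^{-\psi}$ times Haar measure. Then $e^{-\psi}$ is the squared Hodge norm of a generator of $\varphi_*\omega_{X/Y}$. The fibers are polarized abelian varieties, so $dd^c\psi$ is locally the pullback of the invariant metric on Siegel space by the period map.

The function $\psi$ is $T$-invariant, and no $T$-orbit in $O$ lies in a proper Zariski closed subset. So $\psi$ extends to all of $O$, with the same local description. Siegel space has holomorphic sectional curvature bounded above by a negative constant. By the Ahlfors--Schwarz lemma, $dd^c\psi$ vanishes on every entire curve in $O$, and hence vanishes identically. Thus $\psi$ is an affine function of the $\log\abs{z_i}$. This gives $\nu(O)=\infty$, a contradiction.
\end{proof}

A pseudo-effective class $D$ on a $\QQ$-factorial projective variety has a divisorial Zariski decomposition $D=M+N$ \cite[Ch.~III]{nakayama}. Here $N$ is the smallest effective $\RR$-divisor for which $M=D-N$ is movable. The components of $N$ are linearly independent in $N^1$.

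\begin{lemma}\label{l:zariski}
Suppose that $g$ is \'etale in codimension one and fixes the class $D=M+N$. For large $j$, the divisor $(g^j)^*N$ is at least $N$ and is fixed by $g^*$. In particular, the movable class $(g^j)^*M$ is fixed by $g^*$.
\end{lemma}

\begin{proof}
Since $D=g^*M+g^*N$, minimality gives $N\leq g^*N$. The divisors $(g^j)^*N$ therefore increase. Their degrees are bounded by that of $D$, and all their coefficients occur among those of $N$. So the sequence is eventually constant.
\end{proof}

\begin{proposition}\label{p:split}
Suppose that $f$ has no nonzero periodic movable class. After replacing $f$ by an iterate, there exist:
\begin{enumerate}
\item a reduced divisor $\Delta$ with $f^*\Delta=\Delta$ which contains the support of every periodic effective divisor;
\item a finite \'etale cover $\widetilde U\to U=X\smallsetminus\Delta$, and a lift $\widetilde f$ of $f$ which is a morphism to $\widetilde U$ above the points of $U$ where $f$ is defined;
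\item an isomorphism in codimension one $\widetilde U\rat\widetilde X=A\times Z_1\times\dots\times Z_l$, where $A$ is an abelian variety and the $Z_i$ are symplectic Beauville--Bogomolov factors, which identifies $\widetilde f$ with a product $g_0\times\dots\times g_l$.
\end{enumerate}
Each $g_i$ is \'etale in codimension one and has no nonzero periodic pseudo-effective class. For a suitable origin, $g_0$ is an isogeny.
\end{proposition}

\begin{proof}
\emph{The divisor $\Delta$.} The pullback of a movable class $M\neq0$ is nonzero. Otherwise Lemma~\ref{l:q} would give $Q(M,M)=0$, and then $0=q(f^*M,f^*H)=c\,q(M,H)>0$. By Lemma~\ref{l:zariski}, every periodic effective divisor therefore equals its own negative part, and so has at most $\rho(X)$ components.

Sums of periodic divisors are periodic, so the union $\Delta$ of their supports is a divisor. After iterating, $f^*\Delta=\Delta$. On its domain of definition, $f$ maps $\Delta$ to $\Delta$ and $U$ to $U$. It induces a self-map of the finite set of components of $\Delta$, which we may assume to be idempotent.

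\smallskip
\emph{Contracting $\Delta$.} For small $\epsilon>0$, the klt pair $(X,\epsilon\Delta)$ has numerical dimension zero. By \cite{druel} it has a minimal model $X\rat X'$, which contracts exactly the components of $\Delta$. The variety $X'$ is $\QQ$-factorial and canonical with $K_{X'}\sim0$, and it is isomorphic to $U$ in codimension one.

We claim that a pseudo-effective class $D'$ on $X'$ which is fixed by an iterate, say by $f$ itself, is zero. A fixed effective divisor on $X'$ has fixed strict transform on $X$, and so is zero. By Lemma~\ref{l:zariski}, $D'$ is movable. Take strict transforms of linear systems approximating $D'$. They are bounded by the pullbacks, and a limit gives a movable class $M$ on $X$ which pushes forward to $D'$.

The class $E=f^*M-M$ is supported on $\Delta$. By idempotence $f^*E$ is fixed, and
\[
(f^j)^*M=f^*M+(j-1)f^*E.
\]
Letting $j\to\infty$ shows that $f^*E$ is movable, and so zero. Then $f^*M$ is fixed and movable, and so also zero. Pushing forward gives $D'=0$.

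\smallskip
\emph{The cover.} By \cite{hp}, $X'$ has a finite cover, \'etale in codimension one, which is a product of an abelian variety with Calabi--Yau and irreducible symplectic varieties. The pullback of $\sigma$ is nondegenerate, so all the factors are symplectic. The smooth locus of an irreducible symplectic variety has finite \'etale fundamental group \cite[\S13]{ggk}. After a further cover and small $\QQ$-factorializations, the non-abelian factors are Beauville--Bogomolov factors. Any further cover which is \'etale in codimension one only changes $A$ by an isogeny.

The group $\pi_1(U)$ is finitely generated. So every subgroup of finite index contains one of finite index which is preserved by all endomorphisms, namely the intersection of the kernels of all homomorphisms to a suitable symmetric group. Let $\widetilde U\to U$ be the Galois cover obtained in this way. The indeterminacy locus of $f$ has codimension at least $2$, so $f$ induces an endomorphism of $\pi_1(U)$, and it lifts to $\widetilde f$.

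By (F1), the algebra of endomorphisms of the tangent sheaf of $\widetilde X$ is $\End(T_0A)\times\kk^l$. Pullback by $\widetilde f$ is an injective endomorphism of this algebra, and hence an automorphism. So an iterate fixes its central idempotents. The differential of that iterate is block diagonal, which means that it is a product map.

\smallskip
\emph{Periodic classes.} The $Z_i$ have irregularity zero. So the class group of $\widetilde X$ is the sum of those of the factors, and $\widetilde X$ is $\QQ$-factorial. It is enough to show that a periodic pseudo-effective class $D$ on $\widetilde X$ is zero.

Let $\Lambda$ be the Galois group of $\widetilde U\to U$. There is an endomorphism $\kappa$ of $\Lambda$ with $\widetilde f\circ\eta=\kappa(\eta)\circ\widetilde f$. After iterating, $\kappa$ is idempotent and $D$ is fixed. Then $\kappa(\eta)$ commutes with $\widetilde f$, so
\[
\eta^*D=\eta^*\widetilde f^*D=\widetilde f^*\kappa(\eta)^*D=\kappa(\eta)^*D
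\]
is fixed by $\widetilde f^*$. Thus $\sum_\eta\eta^*D$ descends to a fixed pseudo-effective class on $X'$. That class is zero, and so $D=0$.

Finally, $g_0$ is a morphism. If it had no fixed point, it would induce a translation on a nonzero quotient of $A$. The pullback of an ample class from this quotient would be fixed by $g_0^*$, which is impossible.
\end{proof}

\section{Approximate canonical heights: Theorems \ref{thm:bir} and \ref{thm:cy}}

In this section and the next, either $\kk=\KK$, or $\kk=\QQbar$ and we assume Vojta's conjecture. In this way Theorem~\ref{thm:vojta} is proved along with the others. We fix a point $P$ with Zariski dense orbit, and write $h_n=h(f^n(P))$ and $\lambda=\lambda_1(f)>1$. The following hypothesis adapts Condition (B) of \cite{ls}. We allow $D_-=0$.
\begin{enumerate}
\item[(B)] There are classes $D_\pm\in N^1(X)_\RR$ with $f^*D_\pm=\lambda^{\pm1}D_\pm$ and $D_++D_-$ big.
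\end{enumerate}

\begin{proposition}\label{p:approx}
Suppose that either $X$ is hyper-K\"ahler and $f$ has no nonzero periodic movable class, or $X$ is Calabi--Yau and $f$ has no nonzero periodic pseudo-effective class. Assume that (B) holds and that $h_n$ is unbounded. After replacing $f$ by an iterate, there are a constant $C$ and real numbers $a_n,b_n$ with the following property. For every $\epsilon>0$, almost all $n$ satisfy
\begin{enumerate}
\item\label{ap1} $h_n\geq1/\epsilon$;
\item\label{ap2} $C^{-1}h_n\leq\abs{a_n}+\abs{b_n}\leq Ch_n$;
\item\label{ap3} $\abs{a_{n+1}-\lambda a_n}+\abs{b_{n+1}-\lambda^{-1}b_n}\leq\epsilon h_n$.
\end{enumerate}
If $D_-=0$, we may take $b_n=0$.
\end{proposition}

\begin{proof}
Over $\QQbar$, take $a_n=h_{D_+}(f^n(P))$ and $b_n=h_{D_-}(f^n(P))$. Northcott's theorem gives (\ref{ap1}). By Theorem~\ref{thm:wdml}, almost all points of the orbit avoid any given proper closed subset. So bigness gives (\ref{ap2}), while Lemma~\ref{l:functorial} and Vojta's conjecture give (\ref{ap3}).

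Now let $\kk=\KK$. In the hyper-K\"ahler case we apply Proposition~\ref{p:split}. In the Calabi--Yau case we use the same notation, with $\widetilde U=Z_1=X$, $l=1$, and $A$ a point. The orbit avoids $\Delta$, since otherwise it would stay in $\Delta$. So it lifts to a dense orbit $x_n$ of $\widetilde f$ in $\widetilde U$.

Let $Y_i\to Z_i$ be a $\QQ$-factorial terminalization \cite{bchm}, and let $\widehat Y_i\to Y_i$ be a resolution on which $g_i$ becomes a morphism to $Y_i$. By Lemma~\ref{l:etale}, the map $A\times\prod Y_i\rat X$ and the self-maps $g_i$ of $Y_i$ are \'etale in codimension one. The pullback of $D_\pm$ is thus a sum of classes $D_{\pm,i}$ from the factors, where $i=0$ refers to $A$. We have $g_i^*D_{\pm,i}=\lambda^{\pm1}D_{\pm,i}$, and each $D_{+,i}+D_{-,i}$ is big. For $i\geq1$, numerical and $\RR$-linear equivalence agree on $Y_i$.

All these varieties and maps, and the points $x_n$, are defined over one finite extension of $\CC(t)$. The rational map $\widetilde U\rat A$ is a morphism; let $y_n^0$ be the image of $x_n$. For almost all $n$, the point $x_n$ also has well-defined images $y_n^i$ in $Y_i$, which we may equally regard as points of $Z_i$ or $\widehat Y_i$. For these $n$ we have $h_n\asymp\sum_{i\geq0}h(y_n^i)$.

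We claim that for each $i\geq1$, one of the following holds:
\begin{enumerate}
\item[(i)] $h(y_n^i)$ is bounded for almost all $n$;
\item[(ii)] for every $\epsilon>0$, almost all the points $y_n^i\in\widehat Y_i$ satisfy \eqref{eq:vojta}.
\end{enumerate}
Given $\epsilon$, choose $k\geq2$ and $\Sigma\subset J^k\widehat Y_i$ by Proposition~\ref{p:vojta}. The points $\nabla_kx_n$ form an orbit of $\widetilde f$ in $J^k\widetilde U$. Split a tail of it into orbits of an iterate with irreducible closures $\Xi_j$. Each $\Xi_j$ dominates $\widetilde U$, so Theorem~\ref{thm:jets} applies to the closure $\Omega_j$ of its image in $J^kZ_{i,\reg}$.

If one $\Omega_j$ lies over the constant section, then all of them do, by Lemma~\ref{l:constant}. In that case almost all the $y_n^i$ are constant points of $Z_i$, and (i) holds. Otherwise each $\Xi_j$ dominates $J^k\widehat Y_i$. Theorem~\ref{thm:wdml}, applied on the $\Xi_j$, then shows that $\nabla_ky_n^i\notin\Sigma$ for almost all $n$. This proves the claim.

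For $D\in N^1(A)_\RR$, let $\widehat h_D$ be the quadratic N\'eron--Tate height, so that $\widehat h_D\circ g_0=\widehat h_{g_0^*D}$. Set
\[
a_n=\widehat h_{D_{+,0}}(y_n^0)+\sum_{i\geq1}h_{D_{+,i}}(y_n^i),\qquad
b_n=\widehat h_{D_{-,0}}(y_n^0)+\sum_{i\geq1}h_{D_{-,i}}(y_n^i),
\]
and give $a_n$ and $b_n$ the value $0$ when these expressions are undefined.

The class $D_{+,0}+D_{-,0}$ is big on $A$, hence ample. Its N\'eron--Tate height at $y_n^0$ has the form $\lambda^nu+\lambda^{-n}v$. So $h(y_n^0)$ is bounded or tends to infinity. If it is bounded and every $i\geq1$ is of type (i), then $h_n$ is bounded by Remark~\ref{r:reduce}, contrary to assumption. In all other cases (\ref{ap1}) holds.

Bigness gives (\ref{ap2}) up to an additive constant, which is absorbed by (\ref{ap1}). In (\ref{ap3}), the factor $A$ contributes nothing, and a factor of type (i) contributes $O(1)$. By Lemma~\ref{l:functorial}, a factor of type (ii) contributes an arbitrarily small multiple of $h_n$, plus $O(1)$, for almost all $n$.
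\end{proof}

\begin{theorem}\label{thm:B}
In the situation of Proposition~\ref{p:approx}, suppose that $D_-=0$ or that the orbit of $P$ is generic. Then $\alpha_f(P)=\lambda$.
\end{theorem}

\begin{proof}
Fix $N\geq1$. Apply Proposition~\ref{p:approx} at the times $n,\dots,n+2N$, with $\epsilon$ small in terms of $N$, and use \eqref{eq:lip} to absorb the errors. For almost all $n$ we obtain
\begin{equation}\label{eq:window}
h_{n+j}\asymp\lambda^j\abs{a_n}+\lambda^{-j}\abs{b_n}\qquad(0\leq j\leq2N),
\end{equation}
with implied constants independent of $N$. Below, $C_1$ is also independent of $N$.

If $D_-=0$, then $h_{n+N}\geq C_1^{-1}\lambda^Nh_n$ for almost all $n$. For the remaining $n$, the ratio $h_{n+N}/h_n$ is bounded below by \eqref{eq:lip}. Multiplying these ratios along the multiples of $N$ gives $\underline\alpha_f(P)\geq C_1^{-1/N}\lambda$. Now let $N\to\infty$.

Suppose instead that the orbit is generic. Choose $\tau\in(1,\lambda)$ as in Lemma~\ref{l:xie}, and let $k$ and $C'$ be given by that lemma. By genericity,
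\begin{equation}\label{eq:rec}
h_{n+2k}\geq3\tau^kh_{n+k}-\tau^{2k}h_n-C'\qquad\text{for all large }n.
\end{equation}
Comparing $\lambda^N\abs{a_n}$ with $\lambda^{-N}\abs{b_n}$ in \eqref{eq:window}, we find that almost all $n$ satisfy
\[
h_{n+2N}\geq C_1^{-1}\lambda^Nh_{n+N}\qquad\text{or}\qquad h_{n+N}\leq C_1\lambda^{-N}h_n.
\]
Take $N$ to be a multiple of $k$ with $C_1^{-1}\lambda^N\geq\tau^N$. The second inequality cannot hold for almost all $n$, since with \eqref{eq:lip} it would give $h_{jN}\to0$. So the first holds on a set which is not of density zero.

By Proposition~\ref{p:approx} (\ref{ap1}), there are then arbitrarily large $n'$ with $h_{n'}\geq C'$ and $h_{n'+k}\geq\tau^kh_{n'}$. For such $n'$, inequality \eqref{eq:rec} gives $h_{n'+2k}\geq\tau^kh_{n'+k}$. By induction $h_{n'+jk}\geq\tau^{jk}$ for all $j$. Hence $\underline\alpha_f(P)\geq\tau$, and we let $\tau\to\lambda$.
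\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bir}]
Lemma~\ref{l:nomovable} verifies the hypotheses of Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cy}]
If $\rho(X)=1$, then $f^*$ is multiplication by $\lambda$, and we take $D_+$ ample and $D_-=0$. If $\rho(X)=2$ and $f$ is birational, then $f^*$ has determinant $\pm1$ and preserves the pseudo-effective cone. The boundary rays of this cone are therefore eigenrays with eigenvalues $\lambda^{\pm1}$, and we take generators $D_\pm$ for them. In neither case is there a nonzero periodic class, so Theorem~\ref{thm:B} applies.
\end{proof}

\section{Maps of degree larger than one: Theorem \ref{thm:noninv}}

\begin{proof}[Proof of Theorem~\ref{thm:noninv}]
We have $c>1$. By Lemma~\ref{l:nomovable}, there is no nonzero periodic movable class. We may assume that $h_n$ is unbounded, which is automatic over $\QQbar$. Let $\theta\neq0$ be a movable class with $f^*\theta=\lambda\theta$. There are three cases.

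\smallskip
\emph{Case 1: $q(\theta)>0$.} Then $\theta$ is big, and Theorem~\ref{thm:B} applies with $D_+=\theta$ and $D_-=0$.

\smallskip
\emph{Case 2: $q(\theta)=0$ and $\theta$ spans a rational ray.} After scaling, $\theta=\varphi^*\O_Y(1)$ for a Lagrangian fibration $\varphi:X_1\to Y$ on a birational hyper-K\"ahler model, with $\O_Y(1)$ very ample. Pulling back sections gives a rational map $g:Y\rat Y$, defined by sections of $\O_Y(\lambda)$, with $\varphi\circ f=g\circ\varphi$.

We claim that $g$ is a morphism. The restriction of $f$ to a general fiber $F$ is a morphism of abelian varieties, and the indeterminacy locus of $f$ meets $F$ in codimension at least $2$. Let $H_1$ be ample on $X_1$. By the Fujiki relation, $\alpha^m\cdot\theta^m$ is a fixed multiple of $q(\alpha,\theta)^m$. Since $Q(\theta,\cdot)=0$, Lemma~\ref{l:q} gives
\[
\deg(f|_F)=\frac{(f^*H_1)^m\cdot\theta^m}{H_1^m\cdot\theta^m}=\left(\frac{q(f^*H_1,\theta)}{q(H_1,\theta)}\right)^m=(c/\lambda)^m.
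\]
As $\deg f=c^m$, it follows that $\deg g=\lambda^m$. So $m$ general members of the linear system defining $g$ meet in $\O_Y(\lambda)^m$ points away from the base locus. By the refined B\'ezout theorem, the base locus is empty.

Thus $g$ is a polarized endomorphism. By its canonical height, the heights along any $g$-orbit are either bounded or $\asymp\lambda^n$. The points $\varphi(f^n(P))$ are defined for almost all $n$, and they are the corresponding terms of a single dense $g$-orbit. If their heights are bounded, then $\kk=\KK$ and we are in case (3) of the theorem. Otherwise Lemma~\ref{l:compare} and \eqref{eq:lip} give $\underline\alpha_f(P)\geq\lambda$.

\smallskip
\emph{Case 3: $q(\theta)=0$ and $\theta$ spans an irrational ray.} We pass to an iterate as in Proposition~\ref{p:split}, and show that there are no factors $Z_i$.

Let $W\subseteq N^1(X)_\RR$ be the smallest rational subspace containing $\theta$. It contains a class of positive square, for otherwise $\theta$ would span the kernel of $q|_W$, which is rational. So $W$ contains a big class.

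A prime divisor orthogonal to $\theta$ is orthogonal to $W$, and $q$ is negative definite on $W^\perp$. Such divisors form an exceptional family, so they are finite in number \cite[\S4]{boucksom}. By Lemma~\ref{l:q}, their sum is fixed by $f^*$, and hence it is contained in $\Delta$. The same lemma shows that a $p$-exceptional divisor can be mapped by $r$ only onto one of these divisors, or onto a set of codimension at least $2$.

It follows that every divisorial valuation lying, via $f$, over a prime divisor of $U$ is itself a prime divisor of $U$, along which $f$ is generically \'etale. So the field extension defined by $f$ is unramified over the prime divisors of $U$. The same is then true for $\widetilde f$ over $\widetilde U$, and for each $g_i$ over $Z_i$.

For $i\geq1$, purity and the absence of \'etale covers of $Z_{i,\reg}$ force $\deg g_i=1$. But $g_i$ multiplies the symplectic form of $Z_i$ by $a$, so that $\deg g_i=\abs a^{\dim Z_i}>1$. We conclude that $\widetilde X=A$.

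Lift the orbit to $\widetilde U$, and let $y_n=g_0^n(y_0)$ be its image under the birational morphism $\widetilde U\to A$. By Lemma~\ref{l:compare}, $h(y_n)\leq Ch_n$ for all $n$, and $h(y_n)\asymp h_n$ for almost all $n$. Over $\QQbar$ we are done, because Conjecture~\ref{conj} holds on abelian varieties \cite{silab} and $\lambda_1(g_0)=\lambda$.

Over $\KK$, write $\widehat h_D$ for the N\'eron--Tate height of the pullback to $A$ of a class $D$ on $X$. Then $\widehat h_\theta(y_n)=\lambda^n\widehat h_\theta(y_0)$. N\'eron--Tate heights over function fields are rational, so $D\mapsto\widehat h_D(y_n)$ is a rational linear form on $N^1(X)_\RR$.

If $\widehat h_\theta(y_0)=0$, then all these forms vanish on $W$. A big class in $W$ pulls back to an ample class on $A$, so $h(y_n)$ would be bounded. Then $h_n$ would be bounded too, by Remark~\ref{r:reduce}. Hence $\widehat h_\theta(y_0)\neq0$, and $\underline\alpha_f(P)\geq\lambda$.
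\end{proof}

\end{document}
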